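\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\too}{\stackrel{*}{\to}}
\newcommand{\mk}{{\triangleright}}
\newcommand{\pt}{{\triangleleft}}
\newcommand{\db}{{\ominus}}
\newcommand{\blank}{{\square}}
\newcommand{\pend}{{\circ}}
\newcommand{\done}{{\bullet}}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title[Terminating Dehn algorithms]{Terminating Dehn Algorithms for Groups with Decidable Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

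\begin{document}

\begin{abstract}
A finite string rewriting system presenting a group solves its word problem as soon as it is terminating and confluent on the class of the empty word. If the rules must be length-reducing, this is Dehn's algorithm, and the groups in question are the hyperbolic ones. We consider the problem of which groups arise if only termination is required, and solve it up to a fixed direct factor: a finitely presented group $G$ has a decidable word problem if and only if $G\times F_2\times F_2\times\Z^2$ has such a presentation. Consequently, a finitely generated group has a decidable word problem if and only if it embeds in a group with such a presentation. This answers Bauer's embedding question for groups in the version where confluence is required on the class of the identity. The factor $F_2\times F_2$ can be omitted if the non-trivial elements of $G$ form a rational set, for instance if $G$ is automatic. Finally, it turns out that Squier's homological obstruction does not apply to these systems, and that they present strictly more groups than finite convergent systems do.
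\end{abstract}

\maketitle

\section{Introduction}

String rewriting~\cite{BO93} is one of the oldest methods for solving word problems. One orients the defining relations of a group, and applies them to a given word until this is no longer possible. Termination ensures that the process stops, and confluence ensures that its result does not depend on which rule is applied where. Finite systems with both properties, called \emph{convergent}, assign a unique normal form to every group element. To solve the word problem of a group, however, less is needed. Since $u=v$ holds iff $uv^{-1}=1$, it is enough that every word representing the identity ends up as the empty word $\lambda$. We call a terminating system with this property \emph{$\lambda$-convergent}. The classical example is Dehn's algorithm for surface groups.

Madlener and Otto~\cite{MO89} studied systematically which groups are presented by finite systems that are confluent, or confluent on the class of $\lambda$, under various restrictions on the rules. For the second kind of confluence, the answer is known if the rules are short enough. Monadic rules yield the virtually free groups~\cite{ABS87,MS83}, and length-reducing rules yield the hyperbolic groups~\cite[Chapter~III.$\Gamma$]{BH99}. In the present paper, we consider the remaining case: \emph{which groups have a finite $\lambda$-convergent presentation?}

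Such a group is finitely presented and has a decidable word problem. For convergent systems, Squier~\cite{Squ87} showed that these two conditions are not sufficient. What may still be true is that every finitely generated monoid with decidable word problem \emph{embeds} in a monoid with a finite convergent presentation. This question goes back to Bauer (see~\cite{Bau85,OK97}), and it is open for groups as well. To the best of our knowledge, it was also open whether an embedding exists if $\lambda$-convergence is all that is required of the larger group, and whether $\lambda$-convergent systems present more groups than convergent ones. We answer both of these questions in the affirmative. Bauer's original question, which asks for confluence on all words, is not settled here.

Our main contributions are the following (see Table~\ref{overview} for an overview).

\begin{table}[t]
\centering
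\small
\begin{tabular}{lll}
\toprule
finite systems that are & confluent on & groups presented\\
\midrule
monadic & class of $\lambda$ & the virtually free groups \cite{ABS87,MS83}\\
\addlinespace
length-reducing & class of $\lambda$ & the hyperbolic groups \cite{BH99}\\
\addlinespace
terminating & all words & only groups of type $\mathrm{FP}_3$ \cite{Squ87}\\
\midrule
terminating & class of $\lambda$ & $H\times\Z^2$ for all f.p.\ $H$ with $H\setminus\{1\}$ rational\\
 & & \quad(Theorem~\ref{rational:thm})\\
\addlinespace
 & & $G\times F_2\times F_2\times\Z^2$ for all f.p.\ $G$ with\\
 & & \quad decidable word problem (Theorem~\ref{main:thm})\\
\addlinespace
 & & some groups not of type $\mathrm{FP}_3$ (Corollary~\ref{squier:cor})\\
\bottomrule
\end{tabular}
\medskip
\caption{Known results and our results (f.p.\ means finitely presented).}
\label{overview}
\end{table}

\head{1.\ Groups with a rational set of non-trivial elements.}
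The irreducible words of a finite system form a regular language. Thus, in a group with a finite $\lambda$-convergent presentation, the non-trivial elements form a rational set. In Section~\ref{rational:sect} we prove a converse: if $H$ is finitely presented and $H\setminus\{1\}$ is rational, then $H\times\Z^2$ has a finite $\lambda$-convergent presentation. The system simulates a machine, but the usual simulations do not apply. All letters must represent group elements, there are no end markers and no zero, and a word may contain any number of fragments of configurations. We use the two copies of $\Z$ to ensure that a word in which the machine is stuck never represents the identity.

\head{2.\ Groups with decidable word problem.}
In Section~\ref{decidable:sect} we show that the rationality condition can always be met by adding the direct factor $F_2\times F_2$, where $F_2$ is the free group of rank two. Hence a finitely presented group $G$ has a decidable word problem iff $G\times F_2\times F_2\times\Z^2$ has a finite $\lambda$-convergent presentation. It follows that the finitely generated subgroups of groups with such presentations are exactly the finitely generated groups with decidable word problem.

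\head{3.\ Separation from convergent systems.}
As a consequence, we obtain a group that has a finite $\lambda$-convergent presentation although its third homology group is not finitely generated. By Squier's theorem, this group has no finite convergent presentation on any generating set.

\head{Related work.}
Bauer and Otto~\cite{BaO84} encode Turing machines in finite convergent systems in order to obtain hard word problems. Bauer~\cite{Bau85} embeds every finitely generated monoid with decidable word problem in one presented by a finite $2$-level system, where the order of rule applications is restricted. The prefix-rewriting systems of autostackable groups~\cite{BHH14} act at the beginning of a word, and in the generalized Dehn algorithms of Goodman and Shapiro~\cite{GS08} the auxiliary letters need not represent group elements. In our systems, every rule is a relation of the group and may be applied anywhere at any time. Gray and Linton~\cite{GL26} recently obtained finite convergent presentations for finite graphs of finitely generated free groups after adding a fixed free factor. Our results require confluence on one class only, but apply to all finitely presented groups with decidable word problem.

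Our embedding theorem characterizes decidability in the manner of the Boone--Higman conjecture. That conjecture has recently been proved~\cite{OAI26a}, even with simple overgroups of type $\mathrm{F}_\infty$~\cite{OAI26b}. We do not use these results. Groups whose non-trivial elements form a rational set were introduced as \emph{epiRegular} groups by Al~Kohli, Bleak, and Elliott~\cite{ABE25}. They include the groups with a rational cross-section, and Bodart~\cite{Bod22} has shown that a finitely presented group with decidable word problem need not have one.

Our proofs use several known techniques. Machines that behave well from arbitrary configurations go back to Davis~\cite{Dav56}, and a down counter is a standard way of bounding a machine that is simulated by rewriting (see, e.g.,~\cite{BG25}). The exchange of phases and acknowledgments between neighboring cells is a self-stabilizing protocol in the sense of Dijkstra~\cite{Dij74}, of the kind known as propagation of information with feedback~\cite{Seg83}. The role of $F_2\times F_2$ rests on a theorem of Mitrana and Stiebe~\cite{MS01}.

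\head{Overview of the paper.}
The next section fixes notation. In Section~\ref{problem:sect} we define the problem and derive necessary conditions. Section~\ref{machine:sect} describes the machine, and Section~\ref{rational:sect} turns it into a rewriting system. Section~\ref{decidable:sect} contains the main theorem and its consequences. We end with some open problems.

\section{Preliminaries}\label{prelim:sect}

We recall the notions that we need, and refer to~\cite{BO93} for details. Given a finite alphabet $\Sigma$, a \emph{string rewriting system} $R$ is a set of rules $l\to r$ with $l,r\in\Sigma^*$. We write $u\to_R v$ if $v$ is obtained from $u$ by replacing a factor $l$ with $r$ for some rule $l\to r$, and $\too_R$ for the reflexive and transitive closure of this relation. A word is \emph{irreducible} if no rule applies to it, and $R$ is \emph{terminating} if there is no infinite sequence $u_0\to_R u_1\to_R\cdots$. The system $R$ is a \emph{presentation} of a group $\Gamma$ if the quotient of $\Sigma^*$ by the congruence generated by $R$ is isomorphic to $\Gamma$. The element represented by a word is its \emph{value}. We say that $R$ is \emph{confluent on} a congruence class if any two descendants of a word in this class have a common descendant. It is \emph{convergent} if it is terminating and confluent on all classes.

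\head{Rational sets.}
A subset of a finitely generated group is \emph{rational} if it is the set of values of a regular language over a finite monoid generating set. This does not depend on the generating set. Rational sets are closed under finite unions and products.

\head{Moves.}
Let $H$ be a finitely presented group. Take a finite monoid presentation of $H$, and let $B\subseteq H$ consist of the identity, the generators, and the values of all prefixes of the two sides of the relations. We regard $B$ as an alphabet, and write $\blank$ for the letter given by the identity. Then $H$ is presented by $\blank=\lambda$ together with the relations $ab=c$ that hold in $H$ for $a,b,c\in B$.

A \emph{move} replaces two adjacent letters $ab$ with two letters $a'b'$ such that $ab=a'b'$ holds in $H$. Moves can shift $\blank$ past any letter, and can replace $ab$ with $c\blank$ and back. Thus, if $u,v\in B^*$ have the same value, then there are $k,l\geq0$ such that $u\blank^k$ can be turned into $v\blank^l$ by moves.

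\section{Problem definition and necessary conditions}\label{problem:sect}

We are interested in the groups that have a finite presentation of the following kind.

\begin{defi}
A string rewriting system is \emph{$\lambda$-convergent} if it is terminating and confluent on the congruence class of the empty word $\lambda$.
\end{defi}

For a terminating system, this means that $\lambda$ is the only irreducible word in its class.

\begin{exa}
The system $\{ab\to\lambda,\ ba\to\lambda,\ aaa\to\lambda,\ bbb\to\lambda\}$ presents the cyclic group of order three. Its irreducible words are $\lambda,a,aa,b,bb$, and thus it is $\lambda$-convergent. It is not convergent, since $aaab$ rewrites both to $b$ and to $aa$.
\end{exa}

\begin{prop}\label{necessary:prop}
If a group $\Gamma$ has a finite $\lambda$-convergent presentation, then $\Gamma$ is finitely presented, its word problem is decidable, and $\Gamma\setminus\{1\}$ is rational.
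\end{prop}

\begin{proof}
The first claim is clear. To decide whether a word has value $1$, rewrite it to an irreducible word and check whether this is $\lambda$. The non-empty irreducible words form a regular language, whose set of values is $\Gamma\setminus\{1\}$.
\end{proof}

To show that a system is a $\lambda$-convergent presentation, we will use the following criterion.

\begin{lem}\label{criterion:lem}
Let $\pi\colon\Sigma^*\to\Gamma$ be a homomorphism onto a group, and let $R$ be a terminating system with $\pi(l)=\pi(r)$ for all rules $l\to r$. If $\lambda$ is the only irreducible word $w$ with $\pi(w)=1$, then $R$ is a $\lambda$-convergent presentation of $\Gamma$.
\end{lem}

\begin{proof}
Every word $w$ with $\pi(w)=1$ rewrites to $\lambda$. It remains to show that $\pi(u)=\pi(v)$ implies that $u$ and $v$ are congruent. Choose a word $u'$ with $\pi(u')=\pi(u)^{-1}$. Then $uu'v\too_R u$ and $uu'v\too_R v$.
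\end{proof}

\section{A machine that works from every configuration}\label{machine:sect}

In this section and the next, $H$ is a finitely presented group such that $H\setminus\{1\}$ is rational, and $B$ is as in Section~\ref{prelim:sect}. We fix a regular language $L\subseteq B^*$ whose set of values is $H\setminus\{1\}$. We may assume that $L$ is closed under inserting and deleting $\blank$. The words in $L\cup\blank^*$ are called \emph{final}. Every element of $H$ is the value of a final word, and one can tell from a final word whether its value is $1$.

We need a machine that makes a word final by applying moves. Since a rewriting system must cope with all words, the machine has to succeed whatever its work tape contains at the beginning. It is convenient to let it sweep back and forth, and to store its control state in the tape symbols.

\begin{defi}
A \emph{sweeper} consists of a finite set $C$ of symbols, a surjection $c\mapsto\bar c$ from $C$ to $B$, and functions
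\[
s\colon C\to C,\qquad f,g\colon C^2\to C^2,\qquad e\colon C\to C^2.
\]
The \emph{data} of a word $c_1\cdots c_n\in C^*$ is $\bar c_1\cdots\bar c_n$. We require that $s$ and $g$ do not change the data, that $f$ does not change the value of the data, and that $e(c)$ has data $\bar c\,\blank$.

A \emph{round} on a tape of length $n\geq1$ applies $s$ at position $1$, then $f$ at the positions $(1,2),\ldots,(n-1,n)$, then $e$ at position $n$, and finally $g$ at the positions $(n-1,n),\ldots,(1,2)$.
\end{defi}

Thus, every round makes the tape longer by one symbol.

\begin{lem}\label{sweeper:lem}
There is a sweeper such that, for every non-empty tape, the data is final after finitely many rounds.
\end{lem}

\begin{proof}
For $u\in B^*$, consider the infinite word $u\blank\blank\cdots$, and let a move at the positions $(i,i+1)$ have cost $i$. Let $d(u)$ be the least total cost of a sequence of moves that turns this word into $v\blank\blank\cdots$ for a final word $v$. This number is finite, and it is $0$ iff $u$ is final. There are only finitely many sequences of each cost, and the first move of a cheapest sequence decreases $d$. Hence there is a deterministic Turing machine $\TM$ with a one-way infinite tape that, on every input $u$ with $d(u)>0$, halts at some position $i$ in a state naming a move at $(i,i+1)$ that decreases $d$.

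Our sweeper has a data track, a work track for the tape and head of $\TM$, a counter track on which each position is marked or unmarked, and a control track. Using the control track, $s$ and $f$ can run a finite automaton from left to right, and $e$ and $g$ can run a finite transducer from right to left that knows the result. Since $s$ restarts the control, the old contents of this track do not matter. A round does the following.
\begin{itemize}
\item If the work track shows a halting state at position $i$, and the move named by this state is applicable to the data at $(i,i+1)$, then $f$ applies it.
\item If no position is marked, or the work track does not contain exactly one head, or this head is in a halting state, then the pass from right to left performs a \emph{reset}. It marks all positions, and writes on the work track the initial configuration of $\TM$ for the current data without its trailing letters $\blank$.
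\item Otherwise, the pass from right to left removes one mark and performs one step of $\TM$ on the work track. The new position is unmarked and blank.
\end{itemize}
Every round without a reset removes a mark. Thus, whatever the initial tape is, resets occur infinitely often.

Consider a reset that leaves a tape of length $n$ with data $u$, where $d(u)>0$. The following rounds simulate $\TM$ correctly until it halts or has made $n$ steps. There is enough space for this, since the tape grows in each round. If $\TM$ does not halt in time, then the next reset finds the same data, up to trailing letters $\blank$, on a longer tape. So $\TM$ eventually does halt in time. Then its move is applied, and a reset follows in the same round, on data with a smaller value of $d$. By induction, $d$ reaches $0$.
\end{proof}

\section{Groups with a rational set of non-trivial elements}\label{rational:sect}

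We now construct a finite $\lambda$-convergent presentation $R$ of $H\times\Z^2$, where $\Z^2$ has the basis $\zeta,\tau$. Fix a sweeper as in Lemma~\ref{sweeper:lem}, and a complete deterministic automaton $(Q,\delta,q_0,F)$ for $L$. By adding a new initial state, we may assume that
\[
\delta(q,b)=q_0\quad\text{iff}\quad q=q_0\text{ and }b=\blank.
\]
Note that $q_0\notin F$.

The idea is as follows. Every tape position carries a factor $\zeta$ or $\zeta^{-1}$, which is compensated by padding letters of the opposite sign. A word of value $1$ that contains tape positions must therefore contain a change of sign, and this is where we start a machine. The two ends of its tape carry the factors $\tau$ and $\tau^{-1}$. Thus, an irreducible word that lacks one of the ends will not have value $1$. Different machines are merged by letting all tape positions drift to the left. They adopt the sign that they find there, so that no new change of sign is ever created.

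\head{The letters.}
A \emph{cell} is a tuple $\cell{c,p,a,q}$ consisting of a symbol $c\in C$, a \emph{phase} $p\in\{0,1\}$, a flag $a\in\{\pend,\done\}$, and a \emph{tag} $q\in Q$. The cell is \emph{pending} if $a=\pend$ and \emph{done} if $a=\done$. In addition, we use a \emph{pad} $z$ and three \emph{control symbols}: the \emph{left end} $\mk$, the \emph{right end} $\pt$, and the \emph{debit} $\db$. The alphabet $\Sigma$ consists of all $x_\sigma$, where $x$ is a cell, the pad, or a control symbol, and $\sigma\in\{+1,-1\}$ is a \emph{sign}. We define $\pi\colon\Sigma^*\to H\times\Z^2$ by
\[
\pi(\cell{c,p,a,q}_\sigma)=\bar c\,\zeta^\sigma,\qquad
\pi(z_\sigma)=\zeta^\sigma,\qquad
\pi(\mk_\sigma)=\tau,\qquad
\pi(\pt_\sigma)=\pi(\db_\sigma)=\tau^{-1}.
\]
This homomorphism is onto. We rank the letters by
\[
\db\ <\ \mk\ <\ \text{cells}\ <\ \pt\ <\ z,
\]
where all cells have the same rank.

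\head{The rules.}
Each of the following rules is included for both signs $\sigma$, and \emph{letters written without a sign have the sign $\sigma$}. The first group sorts letters of the same sign and cancels control symbols:
\begin{align}
xy&\to yx\qquad\text{if $x$ has higher rank than $y$},\tag{S1}\\
\db\mk&\to\lambda,\qquad \mk\pt\to\lambda,\qquad \pt\pt\to\db\pt.\tag{S2}
\end{align}
The second group acts where the sign changes:
\begin{align}
x\,y_{-\sigma}&\to x\,y&&\text{if $y$ is a control symbol},\tag{B1}\\
x\,y_{-\sigma}&\to x\,y\,z_{-\sigma}z_{-\sigma}&&\text{if $y$ is a cell},\tag{B2}\\
z\,z_{-\sigma}&\to\lambda,\tag{B3}\\
x\,z_{-\sigma}&\to\mk\,x\,\pt\,z_{-\sigma}&&\text{if $x$ is a cell}.\tag{B4}
\end{align}
The third group runs the sweeper. A new phase travels to the right, and the flag $\done$ travels back. The tag of a cell is meant to be the state of the automaton before it reads this cell.
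\begin{align}
\mk\cell{c,p,\done,q}&\to\mk\cell{s(c),1-p,\pend,q_0},\tag{M1}\\
\cell{c,p,a,q}\cell{d,1-p,a',q'}&\to\cell{c',p,a,q}\cell{d',p,\pend,\delta(q,\overline{c'})},\tag{M2}\\
\cell{c,p,\pend,q}\,\pt\,z_{-\sigma}&\to\cell{c',p,\done,q}\cell{d',p,\done,\delta(q,\bar c)}\,\pt\,z_{-\sigma}z_{-\sigma},\tag{M3}\\
\cell{c,p,\pend,q}\cell{d,p,\done,q'}&\to\cell{c',p,\done,q}\cell{d',p,\done,q'},\tag{M4}\\
\cell{c,p,\pend,q}\,\pt&\to\pt\,z.\tag{M5}
\end{align}
Here $(c',d')$ is $f(c,d)$ in (M2), $e(c)$ in (M3), and $g(c,d)$ in (M4). Rule (M3) is included only if $\delta(q,\bar c)\notin F\cup\{q_0\}$, and rule (M5) only if $\delta(q,\bar c)=q_0$. Finally, wrong tags are corrected:
\begin{equation}\tag{M6}
\begin{aligned}
\mk\cell{c,p,a,q}&\to\mk\cell{c,p,a,q_0}&&\text{if }q\neq q_0,\\
\cell{c,p,a,q}\cell{d,p,a',q'}&\to\cell{c,p,a,q}\cell{d,p,a',\delta(q,\bar c)}&&\text{if }q'\neq\delta(q,\bar c).
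\end{aligned}
\end{equation}

All rules preserve $\pi$. For (S1), this holds since at least one of the two letters has a central value. For (M5), the condition $\delta(q,\bar c)=q_0$ implies $\bar c=\blank$. For the other rules, it is immediate from the definitions.

\begin{exa}
Let $x$ and $y$ be cells, and abbreviate the signs by $+$ and $-$. The following sequence collects both cells on one tape:
\[
\begin{array}{l}
x_+z_-y_+z_-\ \to_R\ x_+z_-y_-z_+z_+z_-\ \to_R\ x_+z_-y_-z_+\ \to_R\ x_+y_-z_-z_+\ \to_R\ x_+y_-\\[.3em]
\qquad\to_R\ x_+y_+z_-z_-\ \to_R\ x_+\mk_+y_+\pt_+z_-z_-\ \to_R\ \mk_+x_+y_+\pt_+z_-z_-.
\end{array}
\]
One could also begin with two applications of (B4). Then there are two machines, and the second one may lose its cells to the first while it is running.
\end{exa}

A \emph{segment} of a word is a maximal non-empty factor whose letters have the same sign. We first check the condition of Lemma~\ref{criterion:lem} on irreducible words.

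\begin{lem}\label{irreducible:lem}
If $w$ is irreducible and $\pi(w)=1$, then $w=\lambda$.
\end{lem}

\begin{proof}
Assume that $w\neq\lambda$. By (S1) and (S2), every segment is sorted by rank, contains at most one $\pt$, and does not contain both $\db$ and $\mk$. By (B1) and (B2), every segment except the first begins with a pad, and thus consists of pads. By (B3), there are at most two segments, and if there are two, then the first contains no pad.

If $w$ has only one segment, then it contains neither cells nor pads, since the exponent of $\zeta$ in $\pi(w)$ is $0$. As the exponent of $\tau$ is $0$ as well, this leaves only $w=\mk\pt$, which is reducible.

So $w$ has two segments. The second consists of $n\geq1$ pads, and considering $\zeta$ we see that the first contains $n$ cells. By (B4), the first segment ends with $\pt$. Considering $\tau$, we see that it contains exactly one $\mk$ and no $\db$. Hence
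\[
w=\mk\,x_1\cdots x_n\,\pt\,(z_{-\sigma})^n
\]
for cells $x_1,\ldots,x_n$. By (M2), all these cells have the same phase. By (M1), the cell $x_1$ is pending, and thus all of them are pending by (M4). By (M6), the tag of $x_i$ is the state that the automaton reaches on the data of $x_1\cdots x_{i-1}$. Since neither (M3) nor (M5) applies, the automaton accepts the data of $x_1\cdots x_n$. But the words in $L$ have non-trivial values in $H$, which contradicts $\pi(w)=1$.
\end{proof}

It remains to prove termination. We start with a single machine. A \emph{chamber} is a finite sequence of cells. We let the rules (M1)--(M6) act on a chamber as if it had $\mk$ on its left and $\pt\,z_{-\sigma}$ on its right, and we disregard these letters and the pads that are produced. Thus, (M3) appends a cell and (M5) deletes the last cell. The first lemma deals with a machine that has lost its left end.

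\begin{lem}\label{open:lem}
There is no infinite sequence of steps on a chamber in which every step is one of (M2)--(M6) or removes the first cell.
\end{lem}

\begin{proof}
Let $\beta$ be the number of pairs of adjacent cells with different phases. No step increases $\beta$. An (M2) step either moves such a pair one position to the right or decreases $\beta$, and it decreases $\beta$ if it changes the phase of the last cell. After an (M3) step, the last cell is done. Neither (M3) nor (M5) applies again until an (M2) step changes the phase of this cell. Hence there are only finitely many (M3) steps.

After the last of them, only finitely many cells can be deleted or removed. Once the length is constant, there are finitely many (M2) steps by the above. After these, there are finitely many (M4) steps, since each of them increases the number of cells that are done. This leaves (M6) steps. They change the first tag at most once, and every other tag at most once more often than the tag on its left.
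\end{proof}

If the left end is present, then the rules need not simulate the sweeper at first, since phases and flags may be arbitrary. However, they do so eventually.

\begin{lem}\label{closed:lem}
There is no infinite sequence of steps (M1)--(M6) on a chamber.
\end{lem}

\begin{proof}
Assume that there is such a sequence. By Lemma~\ref{open:lem}, it contains infinitely many (M1) steps. Call a pair of adjacent cells \emph{settled} if its left cell is pending, or both cells are done and have the same phase. No step creates an unsettled pair:
\begin{itemize}
\item A cell becomes done only by (M3) or (M4). It then forms a settled pair with its right neighbor. If its pair with its left neighbor was settled, then this neighbor is pending, so that pair stays settled.
\item A cell becomes pending or changes its phase only by (M1) or (M2), and it is pending afterwards. In (M1) it has no left neighbor. In (M2) its left neighbor had a different phase, and so this neighbor is pending if the pair was settled.
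\end{itemize}
Thus, the set of positions of unsettled pairs is eventually constant.

Suppose that this set is not empty, and let $(k,k+1)$ be its leftmost element. Then cell $k$ is always done, and so its phase never changes. Just before an (M1) step, cell $1$ is done, and since the pairs in between are settled, the cells $1$ and $k$ have the same phase. But the phase of cell $1$ is changed by every (M1) step and by no other step. This is a contradiction.

Hence all pairs are eventually settled. Before the next (M1) step, all cells are then done and have the same phase. After this step, (M2) is applied from left to right. The only other steps that are possible in the meantime correct tags that (M2) will overwrite. When the last cell has been reached, all cells are pending, and the tag of each cell is the state that the automaton reaches on the data to its left. There are three cases.
\begin{itemize}
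\item If the data is in $L$, then no further step is possible.
\item If the data is in $\blank^*$, then the only possible steps delete all cells by (M5).
\item Otherwise, (M3) is applied, followed by (M4) from right to left. This completes one round of the sweeper, and again all cells are done and have the same phase.
\end{itemize}
By Lemma~\ref{sweeper:lem}, the third case cannot occur forever.
\end{proof}

We now consider arbitrary words. No rule increases the number of segments, and this number decreases whenever a segment disappears. Thus, after removing an initial part of a rewrite sequence, we may assume that the number of segments is constant. We can then follow each segment through the sequence.

The \emph{content} of a segment is the word obtained by deleting its pads. An application of (B3), or of (S1) with $x=z$, is called a \emph{pad step}. Pad steps do not change any content. An application of (B1) or (B2) \emph{exports} the first letter of a segment, and the segment on its left \emph{imports} this letter. We assign such a step to the exporting segment. Every other step that is not a pad step changes the content of a single segment, and is assigned to that segment.

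The next lemma shows that machines cannot be started and dismantled forever.

\begin{lem}\label{start:lem}
Consider a rewrite sequence with a constant number of segments, and a segment $S$ that never imports a letter. Then only finitely many (B4) steps are assigned to $S$.
\end{lem}

\begin{proof}
Call $S$ \emph{armed} if it contains a letter $\pt$ with no cell to its right. Rule (B4) applies only if $S$ is not armed, and it makes $S$ armed. Rule (M3) applies only if $S$ is armed. An armed segment stays armed until its rightmost $\pt$ is deleted or exported. Here we regard the rule $\pt\pt\to\db\pt$ as keeping its right letter.

Let $k$ be the number of letters $\pt$ and $\db$ in $S$. This number increases by one in a (B4) step, and in no other step. Between two consecutive (B4) steps it decreases at least once, because the $\pt$ created by the first of them must disappear. Assume that there are infinitely many (B4) steps. Then, from some point on, $k$ decreases exactly once between any two consecutive ones.

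Consider such a (B4) step. Let $n$ be the number of cells of $S$ at this moment, and let $\mk^*$ and $\pt^*$ be the letters that the step creates. The letter $\pt^*$ is not exported. Otherwise, $S$ would have no cells at that time, it could never obtain a cell again, and there would be no further (B4) step. Thus, $\pt^*$ is deleted by the rule $\mk\pt\to\lambda$.

We claim that it is deleted together with $\mk^*$. As long as $\mk^*$ is in $S$, it is the rightmost $\mk$ and lies to the left of $\pt^*$. It is not deleted before $\pt^*$, since this would decrease $k$ a second time. It is not exported before that either, since then no $\mk$ would be left in $S$. This proves the claim.

Initially, $n-1$ cells lie to the left of $\mk^*$, and this number never increases. So $S$ has at most $n-1$ cells after $\mk^*\pt^*$ has been deleted. From then until the next (B4) step, $S$ is not armed, since otherwise $k$ would have to decrease again. In particular, (M3) adds no cell. Hence the number of cells strictly decreases from each (B4) step to the next, which is impossible.
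\end{proof}

\begin{lem}\label{segment:lem}
Under the assumptions of Lemma~\ref{start:lem}, only finitely many steps are assigned to $S$.
\end{lem}

\begin{proof}
We repeatedly remove initial parts of the rewrite sequence. By Lemma~\ref{start:lem}, we may assume that no (B4) step is assigned to $S$. Give $\pt$ the weight $2$, and $\mk$ and $\db$ the weight $1$. Then the total weight of $S$ never increases, and it decreases with every (S2) step and every export of a control symbol. So we may assume that there are no such steps either.

New cells now arise only by (M3), to the right of all letters $\db$ and $\mk$. Thus, the number of letters to the left of a given $\db$ in the content never increases. It decreases whenever (S1) moves this $\db$ past another letter of the content, and so this happens only finitely often. After that, the same argument applies to the letters $\mk$.

From now on, the sequence of control symbols in $S$ is constant. These symbols divide the cells of $S$ into a fixed number of chambers, some of which may be empty. Each remaining step assigned to $S$ is of one of the following kinds:
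\begin{itemize}
\item one of (M1)--(M6), acting on a single chamber;
\item an (S1) step that moves the first cell of a chamber past a letter $\pt$ into the preceding chamber;
\item an export of the first cell of the first chamber.
\end{itemize}
We assign a step of the last two kinds to the chamber that loses the cell, and show by induction from right to left that only finitely many steps are assigned to each chamber. The last chamber never receives a cell from another chamber, and by the induction hypothesis any other chamber eventually stops receiving cells. If the chamber is preceded by $\mk$, then it never loses its first cell by (S1) or by an export, and Lemma~\ref{closed:lem} applies. Otherwise, (M1) is never applied to it, and Lemma~\ref{open:lem} applies.
\end{proof}

\begin{lem}\label{termination:lem}
The system $R$ is terminating.
\end{lem}

\begin{proof}
Assume that there is an infinite rewrite sequence. We may assume that its number of segments is constant. The rightmost segment imports nothing, and any other segment imports only what its right neighbor exports. By Lemma~\ref{segment:lem} and induction from right to left, only finitely many steps are assigned to each segment. Hence the sequence eventually consists of pad steps. But (B3) shortens the word, and the other pad steps preserve its length and move a pad to the right past a letter that is not a pad. This cannot go on forever.
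\end{proof}

Lemmas~\ref{irreducible:lem} and~\ref{termination:lem} establish the hypotheses of Lemma~\ref{criterion:lem}, and so we have proved the following result.

\begin{thm}\label{rational:thm}
If $H$ is a finitely presented group such that $H\setminus\{1\}$ is rational, then $H\times\Z^2$ has a finite $\lambda$-convergent presentation.
\end{thm}

Together with Proposition~\ref{necessary:prop}, this gives an exact answer to our problem up to free abelian direct factors.

\begin{cor}
Let $H$ be a finitely presented group. Then $H\times\Z^n$ has a finite $\lambda$-convergent presentation for some $n$ iff the non-trivial elements of $H\times\Z^m$ form a rational set for some $m$.
\end{cor}

Problem~91 in the RTA list of open problems asks whether every automatic group has a finite convergent presentation. Automatic groups are finitely presented and have a regular language of unique representatives~\cite{Eps92}. Removing the representative of the identity from this language, we obtain a positive answer to a weak form of that problem.

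\begin{cor}
If $H$ is an automatic group, then $H\times\Z^2$ has a finite $\lambda$-convergent presentation.
\end{cor}

\section{Groups with decidable word problem}\label{decidable:sect}

A finite automaton cannot check that a word is non-trivial in an arbitrary group with decidable word problem. However, it can guess a computation that proves this, and leave the verification to a direct factor. If the guess is wrong, then the component in this factor is non-trivial, which serves our purpose equally well. We use the following result.

\begin{thm}[\cite{MS01}]\label{valence:thm}
For every recursively enumerable language $W\subseteq A^*$, there is a finite automaton with edge labels in $A^*\times(F_2\times F_2)$ such that $w\in W$ holds iff the product of the labels along some accepting path is $(w,1)$.
\end{thm}

\begin{lem}\label{certificate:lem}
If $G$ is a finitely generated group with decidable word problem, then the non-trivial elements of $G\times F_2\times F_2$ form a rational set.
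\end{lem}

\begin{proof}
Put $K=F_2\times F_2$, and let $A$ be a finite monoid generating set of $G$. Apply Theorem~\ref{valence:thm} to the language of all words over $A$ whose value in $G$ is not $1$. The values of the accepting paths form a rational set $X\subseteq G\times K$, and we have $(g,1)\in X$ iff $g\neq1$. Consequently,
\[
(G\times K)\setminus\{1\}\ =\ X\ \cup\ \bigl(G\times(K\setminus\{1\})\bigr).
\]
The set $F_2\setminus\{1\}$ is rational, since the non-empty freely reduced words form a regular language. Hence $K\setminus\{1\}$, which is the union of $(F_2\setminus\{1\})\times F_2$ and $F_2\times(F_2\setminus\{1\})$, is rational as well. The claim follows.
\end{proof}

We can now state our main result.

\begin{thm}\label{main:thm}
A finitely presented group $G$ has a decidable word problem iff the group $G\times F_2\times F_2\times\Z^2$ has a finite $\lambda$-convergent presentation.
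\end{thm}

\begin{proof}
If the word problem of $G$ is decidable, then Theorem~\ref{rational:thm} applies to $H=G\times F_2\times F_2$ by Lemma~\ref{certificate:lem}. The converse follows from Proposition~\ref{necessary:prop}, since decidability of the word problem passes to finitely generated subgroups.
\end{proof}

By a theorem of Clapham~\cite{Cla67}, every finitely generated group with decidable word problem embeds in a finitely presented group with decidable word problem. This yields the announced embedding theorem.

\begin{cor}\label{embedding:cor}
A finitely generated group has a decidable word problem iff it embeds in a group with a finite $\lambda$-convergent presentation.
\end{cor}

Theorem~\ref{main:thm} also shows that confluence on all words is a real restriction.

\begin{cor}\label{squier:cor}
There is a group that has a finite $\lambda$-convergent presentation, but is not of type $\mathrm{FP}_3$ and has no finite convergent presentation.
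\end{cor}

\begin{proof}
Let $G$ be the kernel of the homomorphism $F_2\times F_2\times F_2\to\Z$ that maps all six standard generators to $1$. This group is finitely presented, and $H_3(G;\Z)$ is not finitely generated~\cite{Sta63,Bie76}. Its word problem is decidable, since this is true for $F_2\times F_2\times F_2$. By Theorem~\ref{main:thm}, the group $\Gamma=G\times F_2\times F_2\times\Z^2$ has a finite $\lambda$-convergent presentation. As $G$ is a retract of $\Gamma$, the group $H_3(G;\Z)$ is a direct summand of $H_3(\Gamma;\Z)$. Thus, $\Gamma$ is not of type $\mathrm{FP}_3$, whereas every monoid with a finite convergent presentation is of this type~\cite{Squ87}.
\end{proof}

\section{Conclusion}

Our results show that, up to a fixed direct factor, every finitely presented group with decidable word problem has a Dehn algorithm, provided that its rules are only required to terminate. In particular, decidability of the word problem is the only restriction on the finitely generated subgroups of groups with a finite $\lambda$-convergent presentation.

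We do not know whether the direct factor is needed. By Proposition~\ref{necessary:prop}, it would be enough to find a finitely presented group with decidable word problem whose non-trivial elements do not form a rational set. Bodart's example~\cite{Bod22} is a natural candidate. One may also ask whether the factor $\Z^2$ can be removed from Theorem~\ref{rational:thm}. Furthermore, we have made no attempt to keep derivations short, and it would be interesting to bound their length in terms of the complexity of the word problem.

The main remaining problem is Bauer's original question. Corollary~\ref{squier:cor} shows that the overgroups used here do not in general have finite convergent presentations, so a positive answer would need different ones. An intermediate goal is a system that is confluent on the class of every element of the embedded group. Our system does not achieve this, since an irreducible word still records the sign and the work track of the machine that produced it.

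\end{document}
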